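\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\h}{\hbar}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ \ }

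\begin{document}
\title{\bf Parabolic Whittaker functions and the Cayley--Hamilton identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of Oblezin's Mellin--Barnes formula for the
specialized $\Gr_{m,N}$-Whittaker function. The Cayley--Hamilton identity
in $\CU(\gl_N)$ takes the place of the Gelfand--Zetlin realization, and the
only integration variables are the $m$ variables of the final formula.
\end{abstract}

\section*{Introduction}

The quantum cohomology of the complete flag variety is governed by the open
Toda chain, whose eigenfunctions are the $\gl_N$-Whittaker functions
\cite{Giv}. To obtain a similar picture for the Grassmannian $\Gr_{m,N}$,
Gerasimov, Lebedev and Oblezin \cite{GLO} changed the equations for one of
the two Whittaker vectors, and computed the resulting specialized matrix
element for $m=1$. Oblezin \cite[Theorem 1.1]{O1} treated all $m$. His
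answer is an $m$-fold Mellin--Barnes integral, close to the one predicted
by Hori and Vafa \cite{HV}.

The derivation in \cite{O1} is the only one known to us; the sequel
\cite{O2} concerns a different integral, of Givental type. It uses the
generalized Gelfand--Zetlin realization of \cite{GKL}, twisted by a Coxeter
element. There $\gl_N$ acts by difference operators in $N(N-1)/2$
variables, the Whittaker equations are checked on nested sums representing
non-simple root vectors, and delta-functions finally remove all but $m$ of
the variables.

This note gives a proof that needs no explicit realization. The idea is
already visible for numerical matrices. Let $X=(x_{ij})$ be an $N\times N$
\emph{Hessenberg matrix}, meaning that $x_{i+1,i}=1$ and $x_{ij}=0$ for
$i>j+1$. Let $P$ be its characteristic polynomial, and let $X_n$ denote its
upper left $n\times n$ block. If $x_{ij}=0$ for $i\le m<j<N$, as in the
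specialized Lax matrix of \cite{GLO}, then the first column of the identity
$P(X)=0$ gives
\[
 x_{iN}=-P(X_m)_{i1},\qquad 1\le i\le m .
\]
The same calculation works in the enveloping algebra. It expresses the
generators $E_{iN}$ through $\gl_m$, and the Whittaker equations then come
down to $\Gamma(s+1)=s\Gamma(s)$.

The tools are classical. The Cayley--Hamilton (or characteristic) identity
and its use for vector operators are due to Bracken and Green; see
\cite{Gr} and \cite[\S2.4]{M}. Lemma \ref{free} is a variant of Kostant's
description of Whittaker modules \cite{Ko} and is proved by his filtration
argument; see \cite{KW} for Hessenberg matrices and \cite{Ka} for a related
mirabolic statement. The shift of contour combined with Lagrange
interpolation is the device used for the Toda chain in \cite{KL},
\cite{GKL}. We prove what we need of all these. We quote only textbook
facts: the Poincar\'e--Birkhoff--Witt (PBW) theorem, the description of the
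center of $\CU(\gl_n)$, the Pieri rule, the separation of $\CU(\gl_n)$ by
finite-dimensional irreducible modules, and basic properties of the
Gamma-function.

Section 1 contains the definitions and statements, including a correction
of the contour in \cite{O1} for $2m\ge N+2$. The right Whittaker vector is
constructed in Section 2. The integral formula and its asymptotics are
deduced in Section 3.

\section{The $\Gr_{m,N}$-Whittaker function and the Mellin--Barnes formula}

Fix $1\le m<N$, $\la\in\IC^N$ and $\h>0$. (Positivity of $\h$ is implicit
in the Gamma-factors and the contour of \cite{O1}.) Let $E_{ij}$ be the
standard generators of $\CU=\CU(\gl_N)$. We write $e_k$ for coordinate
vectors and $e_{ij}$ for numerical matrix units. For $n\le N$ we place
$\gl_n$ in the upper left corner of $\gl_N$ and denote the center of
$\CU(\gl_n)$ by $\CZ_n$. The Harish-Chandra isomorphism identifies $\CZ_n$
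with the symmetric polynomials in $\ga_1,\dots,\ga_n$. We normalize it so
that $z\in\CZ_n$ acts on a module of highest weight $\mu$ by its value at
\begin{equation}\label{HC}
 \ga_k=\h\mu_k+\rho_k,\qquad \rho_k=\h\Big(\frac{N+1}{2}-k\Big).
\end{equation}

Let $\CV_\la$ be a principal series module, on which $z\in\CZ_N$ acts by
$z(\la)$. No other property of $\CV_\la$ is used, so any realization will
do.

\begin{de}[\cite{GLO}, \cite{O1}]
A left Whittaker vector is a nonzero functional $\psi_L$ on $\CV_\la$ with
\begin{equation}\label{left}
 \psi_LE_{k+1,k}=\h^{-1}\psi_L,\qquad 1\le k<N .
\end{equation}
Put $\CW=\psi_L\,\CU$. A right Whittaker vector is a generalized vector
$\psi_R\in\CW^*$ with
\begin{equation}\label{right}
\begin{gathered}
 E_{kk}\psi_R=0\quad(2\le k\le N-1),\qquad
 E_{k,k+1}\psi_R=0\quad(2\le k\le N-2),\\
 E_{1,m+1}\psi_R=E_{mN}\psi_R=0,\qquad
 E_{1N}\psi_R=(-1)^m\h^{-1}\psi_R .
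\end{gathered}
\end{equation}
For $m=1$ and $m=N-1$, a condition that would read $E_{1N}\psi_R=0$ is
omitted.
\end{de}

The sign $(-1)^m$ is the one obtained in the proof in \cite{O1}. For an
example of $\psi_L$, take the smooth vectors of the induced representation
that are compactly supported in the open orbit of the lower unitriangular
group $N_-$, and integrate them over $n\in N_-$ against
$\exp(-\h^{-1}\sum n_{k+1,k})$. The left $\CU$-module $\CW^*$ is the
Hausdorff completion of $\CV_\la$ in the weak topology defined by $\CW$.
The right vector of \cite{O1} is also a generalized one: it contains
delta-functions, and it enters through its pairing with $\CW$.

\begin{de}[\cite{GLO}, \cite{O1}]
Let $H=E_{11}+\dots+E_{mm}$. The specialized $\Gr_{m,N}$-Whittaker function
is
\[
 \Psi(x)=\Psi^{(m,N)}_\la(x,0,\dots,0)
 =e^{-x\,m(N-m)/2}\,\langle\psi_L,\,e^{-xH}\psi_R\rangle .
\]
\end{de}

Here $e^{-xH}\psi_R$ is the sum of the exponential series in $\CW^*$, whose
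convergence will be proved. Equations \eqref{right} do not determine
$\psi_R$ up to a scalar. So the theorem, here as in \cite{O1}, concerns a
particular solution; see Remark \ref{choice}.

Put $\Gamma_1(u|\h)=\h^{u/\h}\,\Gamma(u/\h)$ and
\[
 K(\ga)=\frac{\prod_{i=1}^m\prod_{j=1}^N\Gamma_1(\ga_i-\la_j|\h)}
 {\prod_{i\ne k}\Gamma_1(\ga_i-\ga_k|\h)},\qquad \ga=(\ga_1,\dots,\ga_m).
\]
Choose $\epsilon>\max\re\la_j$ and $T>\max|\im\la_j|$. Let $\CC$ be the
counterclockwise boundary of the half-strip
$\{\re u\le\epsilon,\ |\im u|\le T\}$.

\begin{te}\label{main}
For every left Whittaker vector there is a right Whittaker vector such that
\begin{equation}\label{MB}
 \Psi(x)=\int_{\CC^m}e^{-\frac{x}{\h}(\ga_1+\dots+\ga_m)}K(\ga)\,d\ga,
 \qquad x\in\IC .
\end{equation}
If $x\in\IR$ and $2m\le N+1$, then $\CC^m$ may be replaced by
$(\epsilon+\imath\IR)^m$.
\end{te}

Let us check convergence. Put $P(u)=\prod_j(u-\la_j)$ and
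$G(u)=\prod_j\Gamma_1(u-\la_j|\h)$. The functional equation and the
reflection formula give
\begin{equation}\label{sine}
 G(u+\h)=P(u)G(u),\qquad
 K(\ga)=\prod_{i=1}^mG(\ga_i)\,
 \prod_{i<k}\frac{\ga_k-\ga_i}{\pi\h}\sin\frac{\pi(\ga_i-\ga_k)}{\h}.
\end{equation}
Take any left half-plane, and remove discs of a fixed radius around the
poles of $G$. On what remains, for every $M$ there is a constant $C$ with
\begin{equation}\label{bound}
 |G(u)|\le C\,(1+|\im u|)^C\,e^{-\frac{\pi N}{2\h}|\im u|-M|\re u|}.
\end{equation}
In a vertical strip this is Stirling's formula. It extends to the left by
$G(u)=G(u+n\h)/\prod_{r=0}^{n-1}P(u+r\h)$, since the numbers $|P(u+r\h)|$
are bounded away from zero and all but boundedly many exceed $e^{M\h}$.
Hence \eqref{MB} converges absolutely, also after inserting any factor of
exponential growth.

The formula is stated in \cite{O1} with vertical lines for all $m$.
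However, fix distinct $\ga_2,\dots,\ga_m$ on the line and let
$\ga_1=\epsilon+\imath t$ with $|t|\to\infty$. Then \eqref{sine} and
Stirling's formula give
\[
 |K|\asymp|t|^{\sigma}e^{\pi(m-1-N/2)|t|/\h},\qquad
 \sigma=m-1-\tfrac N2+\h^{-1}\textstyle\sum_j(\epsilon-\re\la_j).
\]
For $2m\ge N+2$ this is unbounded, so $K$ is not integrable over vertical
lines. Thus Theorem \ref{main} gives the printed formula whenever that
integral converges, and supplies a valid contour in the remaining cases.

For completeness we also recover the asymptotics of
\cite[Theorem 1.2]{O1}, with the constants that correspond to \eqref{MB}.

\begin{te}\label{asym}
Suppose that $\la_i-\la_j\notin\h\mathbb Z$ for $i\ne j$. Then, as
$x\to-\infty$,
\[
 \Psi(x)=m!\,(2\pi\imath\h)^m
 \sum_{\substack{J\subset\{1,\dots,N\}\\ |J|=m}}
 \big(1+O(e^x)\big)\,e^{-\frac x\h\sum_{i\in J}\la_i}
 \prod_{i\in J,\ j\notin J}\Gamma_1(\la_i-\la_j|\h).
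\]
\end{te}

Both theorems are proved in Section 3.

\section{Construction of the right Whittaker vector}

Let $\fs$ be the Lie algebra spanned by all $E_{ij}$ with $i\le j<N$ other
than $E_{11},\dots,E_{1m}$. It contains every generator in \eqref{right}
that is not in the last column.

\begin{prop}\label{vector}
There is a unique $\psi_R\in\CW^*$ such that
\begin{equation}\label{def}
 \fs\,\psi_R=0,\qquad
 \langle\psi_Lz,\psi_R\rangle=\int_{\CC^m}z(\ga)K(\ga)\,d\ga
 \quad(z\in\CZ_m).
\end{equation}
It satisfies $\h E_{iN}\psi_R=(-1)^m\delta_{i1}\psi_R$ for $1\le i\le m$,
and is therefore a right Whittaker vector.
\end{prop}

\subsection{Proof of Proposition \ref{vector}}

\step{2.1.1} We begin with existence and uniqueness.

\begin{lem}\label{free}
The map $\CZ_m\otimes\CU(\fs)\to\CW$, $z\otimes a\mapsto\psi_Lza$, is
bijective.
\end{lem}

\noindent\emph{Proof.}
Let $\CQ$ be the right $\CU$-module with one generator $\psi$ subject only
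to \eqref{left}. By PBW, the ordered monomials in the $\h E_{ij}$, $i\le j$,
applied to $\psi$, form a basis. Give each $E_{ij}$ the degree $j-i+1$.
This filters $\CQ$, and the associated graded space is the polynomial ring
in the entries $x_{ij}$, $i\le j$, of a Hessenberg matrix $X$. Commutators
lower the total degree by one. Hence a product of arbitrary generators
$\h E_{ij}$ of total degree $d$ sends $\psi$ to a vector of degree at most
$d$, whose part of degree $d$ is the corresponding product of the $x_{ij}$.

The algebra $\CZ_n$ is freely generated by the Casimir elements
$\h^r\sum E_{i_1i_2}E_{i_2i_3}\cdots E_{i_ri_1}$, $1\le r\le n$, with all
indices at most $n$. Their leading parts are
\[
 \tr X_n^r=r\,(x_{1r}+x_{2,r+1}+\dots+x_{n-r+1,n})
 +(\text{a polynomial in variables of degree}<r).
\]
So a triangular change of variables replaces $x_{11},\dots,x_{1m}$ by the
$\tr X_m^r$, and a second one replaces the last column by the $\tr X_N^r$.
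Let $\CQ_0$ be the span of the basis vectors not involving the last column.
It is stable under the Lie algebra spanned by all $E_{ij}$ with $j<N$. The
two changes of variables show that $\CZ_m\otimes\CU(\fs)\to\CQ_0$ is
bijective and that $\CQ=\CQ_0\CZ_N$. As $\CZ_N$ acts on $\CW$ by scalars,
the natural map $\CQ_0\to\CW$ is onto.

Suppose its kernel is nonzero. Take a nonzero vector $\psi a$ of least
degree $d$ in it, where $a$ is a combination of ordered monomials, and let
$f(X)$ be its leading part. The vectors
$\psi a(E_{k+1,k}-\h^{-1})=\psi[a,E_{k+1,k}]$ lie in the kernel and have
degree less than $d$, so they vanish. Their parts of degree $d-1$ are the
derivatives of $f$ along $[X,e_{k,k+1}]$. Thus $f$ is invariant under
conjugation by upper unitriangular matrices. Passing to the basis
$e_1,Xe_1,\dots,X^{N-1}e_1$ is such a conjugation. It turns $X$ into a
companion matrix, in which $x_{ij}=0$ for all $i\le j<N$. Since $f$ does
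not involve the last column, it is constant. Then $d=0$ and $\psi_L=0$, a
contradiction. $\Box$

In particular $\CW=\psi_L\CZ_m\oplus\CW\fs$ with $\psi_L\CZ_m\cong\CZ_m$.
So \eqref{def} has exactly one solution.

\step{2.1.2} Next we recall the Cayley--Hamilton identity. Define a matrix
$L_n\in\mathrm{Mat}_n(\CU(\gl_n))$ and an algebra homomorphism
$D:\CU(\gl_n)\to\mathrm{Mat}_n(\CU(\gl_n))$ by
\[
 (L_n)_{ij}=\h E_{ji}+\rho_1\delta_{ij},\qquad D(E_{ij})=E_{ij}\cdot1+e_{ij}.
\]
Let $z\mapsto z^+$ be the homomorphism $\CZ_n\to\CZ_n[u]$ that sends the
power sum $p_r$, $1\le r\le n$, to $p_r-u^r+(u+\h)^r$. Then
$z^+(\ga_k)=z(\ga+\h e_k)$ for every $k$. Finally, put
$A_n(u)=\prod_{k=1}^n(u-\ga_k)\in\CZ_n[u]$.

\begin{lem}\label{CH}
One has $A_n(L_n)=0$, and $D(z)=z^+(L_n)$ for all $z\in\CZ_n$.
\end{lem}

\noindent\emph{Proof.}
The finite-dimensional irreducible modules $V_\mu$ separate the elements of
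$\CU(\gl_n)$. So it suffices to check both identities on
$V_\mu\otimes\IC^n$, where $D$ is the tensor product action. By the Pieri
rule this module is a direct sum of modules $V_{\mu+e_k}$. The element
$c=\sum E_{ij}E_{ji}$ acts on $V_\mu$ by $\sum_k\mu_k(\mu_k+n+1-2k)$, and
$L_n=\frac\h2(D(c)-c-n)+\rho_1$. Hence $L_n$ acts on the summand
$V_{\mu+e_k}$ by $\h\mu_k+\rho_k=\ga_k$, while $D(z)$ acts on it by
$z(\ga+\h e_k)$. $\Box$

\step{2.1.3} Now we compute the action of the last column. For
$R\in\CZ_m[u]$ put
\[
 \Lambda(R)=\sum_{k=1}^m\frac{R(\ga_k)}{\prod_{l\ne k}(\ga_k-\ga_l)} .
\]
By Lagrange interpolation, $\Lambda(R)\in\CZ_m$ is the coefficient of
$u^{m-1}$ in the remainder of $R$ modulo $A_m$. Put also
$b_i(u)=(u-\rho_{i+1})\cdots(u-\rho_m)$, with $b_m=1$.

\begin{lem}\label{column}
For $z\in\CZ_m$ and $1\le i\le m$,
\[
 \h\,\psi_LzE_{iN}\equiv-\psi_L\,\Lambda(b_iPz^+)\pmod{\CW\fs}.
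\]
\end{lem}

\noindent\emph{Proof.}
For $R\in\CZ_n[u]$ write $w^n_i(R)=\psi_LR(L_n)_{1i}$, and set $w_0^n=0$.
The rule $[E_{ij},Y_{ab}]=\delta_{jb}Y_{ai}-\delta_{ia}Y_{jb}$ holds for
$Y=L_n$, hence for $Y=R(L_n)$. For $j<i$, this rule and \eqref{left} give
\[
 \h\,w_j^n(R)E_{ij}=\delta_{j,i-1}\,w^n_j(R)-\h\,w^n_i(R).
\]
Substituting into $w_i^n(uR)=\rho_1w_i^n(R)+\h\sum_jw^n_j(R)E_{ij}$, we get
the recurrence
\begin{equation}\label{rec}
 w^n_i\big((u-\rho_i)R\big)=w^n_{i-1}(R)+\h\sum_{j=i}^nw^n_j(R)E_{ij}.
\end{equation}
Starting from $w_i^n(1)=\delta_{i1}\psi_L$, induction on $r$ yields
\begin{equation}\label{tri}
 w_i^n(u^r)=\delta_{i,r+1}\,\psi_L\qquad(r<i).
\end{equation}

Let $\CJ=\sum_{a\le m<b<N}\CW E_{ab}$. This subspace lies in $\CW\fs$ and
is stable under $\gl_m$. Compare \eqref{rec} for $n=N$ and $n=m$, with
$i\le m$ and $R=u^r$, $r<N$. Modulo $\CJ$, the only extra term for $n=N$ is
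$\h\,w^N_N(u^r)E_{iN}$, which equals $\delta_{r,N-1}\h\,\psi_LE_{iN}$ by
\eqref{tri}. By induction on $r$,
\[
 w_i^N(u^r)\equiv w_i^m(u^r)+\delta_{rN}\,\h\,\psi_LE_{iN}\pmod\CJ,
 \qquad i\le m,\quad r\le N .
\]
The polynomial $P$ is monic of degree $N$, and $w_i^N(P)=w_i^N(A_N)=0$ by
Lemma \ref{CH}. We obtain the analogue of the identity in the Introduction:
\[
 \h\,\psi_LE_{iN}\equiv-\psi_LP(L_m)_{1i}\pmod\CJ .
\]
Moreover, $yE_{iN}=\sum_{j\le m}E_{jN}D(y)_{ji}$ for all $y\in\CU(\gl_m)$,
since this holds for generators and is preserved by products. Taking $y=z$
and using $D(z)=z^+(L_m)$, we find
\[
 \h\,\psi_LzE_{iN}\equiv-w_i^m(Pz^+)\pmod\CJ .
\]

Finally, for $n=m$ and $i\ge2$ the sum in \eqref{rec} lies in $\CW\fs$.
Hence $w_i^m(R)\equiv w_m^m(b_iR)$ modulo $\CW\fs$ for all $i\le m$. By
$A_m(L_m)=0$ and \eqref{tri}, the last vector equals $\psi_L\Lambda(b_iR)$.
Take $R=Pz^+$. $\Box$

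\step{2.1.4} It remains to integrate. Put
$K_k=K/\prod_{l\ne k}(\ga_k-\ga_l)$. By \eqref{sine}, this function depends
on $\ga_k$ only through $G(\ga_k)$ and $m-1$ sines. Therefore
\begin{equation}\label{shift}
 K_k(\ga+\h e_k)=(-1)^{m-1}P(\ga_k)K_k(\ga).
\end{equation}
Also, the contours $\CC+\h$ and $\CC$ differ by the boundary of a rectangle
in which $K_k$ is holomorphic in $\ga_k$. Using Lemma \ref{column}, and
then \eqref{shift} with the substitution $\ga_k\mapsto\ga_k-\h$, we get
\begin{align*}
 \langle\psi_Lz,\,\h E_{iN}\psi_R\rangle
 &=-\sum_{k=1}^m\int_{\CC^m}
   b_i(\ga_k)P(\ga_k)\,z(\ga+\h e_k)K_k(\ga)\,d\ga\\
 &=(-1)^m\sum_{k=1}^m\int_{\CC^m}b_i(\ga_k-\h)\,z(\ga)K_k(\ga)\,d\ga
 \;=\;(-1)^m\delta_{i1}\,\langle\psi_Lz,\psi_R\rangle .
\end{align*}
The last equality holds because $b_i(u-\h)$ is monic of degree $m-i$, so
that $\Lambda(b_i(u-\h))=\delta_{i1}$.

Thus the vectors $\phi_i=(\h E_{iN}-(-1)^m\delta_{i1})\psi_R$, $i\le m$,
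vanish on $\psi_L\CZ_m$. Their span is stable under $\fs$. Indeed, for
$E_{ab}\in\fs$ we have
$E_{ab}\phi_i=\delta_{bi}\,\h E_{aN}\psi_R=\delta_{bi}\,\phi_a$, because
$b=i$ forces $2\le a\le m$. Hence the $\phi_i$ vanish on
$\psi_L\CZ_m\,\CU(\fs)$, which is all of $\CW$ by Lemma \ref{free}.
Proposition \ref{vector} is proved. $\Box$

\begin{rem}\label{choice}\rm
Our choice of $\psi_R$ agrees with that of \cite{O1}. In the
Gelfand--Zetlin realization $\CZ_m$ acts by symmetric polynomials in the
$m$-th row \cite{GKL}, whose entries are $\ga_k-\h(N-m)/2$ in our notation.
Formally integrating out the delta-functions of \cite{O1} gives exactly the
values \eqref{def}, and these determine the vector. Some choice is
unavoidable. Multiplying $K$ by $e^{2\pi\imath\sum\ga_k/\h}$ preserves
\eqref{shift}, and so gives another right Whittaker vector. Its matrix
element is $\Psi(x-2\pi\imath)$, which for generic $\la$ is not
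proportional to $\Psi(x)$.
\end{rem}

\section{The integral formula and its asymptotics}

\emph{Proof of Theorem \ref{main}.}
Take $\psi_R$ from Proposition \ref{vector}. By \eqref{HC}, the element
$H\in\CZ_m$ is the polynomial
\[
 H(\ga)=\h^{-1}(\ga_1+\dots+\ga_m)-m(N-m)/2 .
\]
Since $[H,\fs]\subset\fs$, each vector $H^r\psi_R$ vanishes on $\CW\fs$. On
the complement $\psi_L\CZ_m$, formula \eqref{def} and dominated
convergence, justified by \eqref{bound}, give
\[
 \sum_{r\ge0}\frac{(-x)^r}{r!}\,\langle\psi_Lz,H^r\psi_R\rangle
 =\int_{\CC^m}z(\ga)\,e^{-xH(\ga)}K(\ga)\,d\ga .
\]
So the series for $e^{-xH}\psi_R$ converges in $\CW^*$, and the case $z=1$
is \eqref{MB}.

To change the contour, expand the sines in \eqref{sine} into exponentials.
The integrand of \eqref{MB} becomes a finite linear combination of products
of one-variable functions $u^pe^{(\imath\pi s-x)u/\h}G(u)$, with integers
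$p\ge0$ and $|s|\le m-1$. Let $x$ be real and $m-1<N/2$. By \eqref{bound},
each of these functions decays exponentially in the two quadrants
$\re u\le\epsilon$, $|\im u|\ge T$, where it has no poles. By Cauchy's
theorem its integrals over $\CC$ and over $\epsilon+\imath\IR$ are equal.
$\Box$

\subsection{Behavior as $x\to-\infty$}

\emph{Proof of Theorem \ref{asym}.}
As in \cite{O1}, we take residues. By \eqref{bound}, the integral
\eqref{MB} is $(2\pi\imath)^m$ times the absolutely convergent sum of the
residues at $\ga_i=\la_{j_i}-n_i\h$, $n_i\ge0$. All poles of $G$ are
simple. If $j_i=j_k$ for some $i\ne k$, a sine in \eqref{sine} vanishes,
and so does the residue. The remaining terms with a given set
$J=\{j_1,\dots,j_m\}$ add up to $e^{-\frac x\h\sum_{i\in J}\la_i}$ times a
convergent power series in $e^x$. The residue of $\Gamma_1(u|\h)$ at $u=0$
is $\h$, and $J$ has $m!$ orderings. So the constant term of this series is
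\[
 m!\,\h^m\,
 \frac{\prod_{i\in J}\prod_{j\ne i}\Gamma_1(\la_i-\la_j|\h)}
 {\prod_{i,k\in J,\ i\ne k}\Gamma_1(\la_i-\la_k|\h)}
 =m!\,\h^m\prod_{i\in J,\ j\notin J}\Gamma_1(\la_i-\la_j|\h).\qquad\Box
\]

\end{document}
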